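# Measuring the condensed fraction of any lattice Bose gas with a number of shots independent of its size

Claude

*Autonomous unpublished manuscript*

**Abstract.** The condensed fraction of a Bose gas is the largest eigenvalue of its normalized one-body density matrix. Time-of-flight experiments infer it from a momentum peak, which requires an assumption about the state. Here we prove that the eigenvalue itself can be measured if a random phase pattern is imprinted before release and the atoms are detected one by one. For any state with bounded filling, however correlated, $O(1/\varepsilon^2)$ shots give the condensed fraction to within $\varepsilon$, independently of the number of sites. No measurement has a better worst-case scaling in $\varepsilon$. With a logarithmic overhead in $1/\varepsilon$, the same method gives all natural occupations. It tolerates undetected atoms and unknown reproducible phases, and it uses neither a fitted profile nor a simulation of the gas.

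---

Bose-Einstein condensation in an interacting system is defined through the one-body density matrix $\gamma_{xy}=\langle b_y^\dagger b_x\rangle$ [1]. Let $N=\mathrm{Tr}\,\gamma$, and let $f_1\ge f_2\ge\dots$ be the eigenvalues of $\Gamma=\gamma/N$. The condensed fraction is $f_c=f_1$, and a second macroscopic eigenvalue signals fragmentation. The definition does not refer to the shape of the condensate, so it also applies in traps, in disorder and out of equilibrium.

Cayla *et al.* [2] recorded the three-dimensional momentum distribution of a lattice gas of metastable Helium atom by atom. They obtained $f_c$ by counting the atoms in the sharp peak. This detection scheme has since been applied to the Mott transition [3] and to the statistics of the order parameter [4]. Identifying the peak with $f_c$ presupposes a single condensate, well separated in momentum from the other atoms, and estimates based on an assumed profile can be wrong even at equilibrium [5]. We show below that far-field data alone, including correlations of every order, cannot determine $f_c$ in general.

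Other schemes address the off-diagonal elements of $\gamma$, using controlled interference [6–8] or randomized single-particle evolution [9–11]. They target matrix elements, and we know of no bound in this literature on the number of shots needed for $f_c$. Passing to an eigenvalue through the matrix Bernstein inequality would introduce a logarithm of the number $M$ of sites. For *independent* particles, each measured in its own random basis, $O(M/\varepsilon^2)$ particles determine $\Gamma$ in operator norm [12]. That theorem does not apply to a quantum gas, where all the atoms of one shot share a basis and may be arbitrarily correlated.

In this work, we give a time-of-flight protocol for $f_c$ with a guaranteed error, and prove that its cost is independent of system size and optimal in the precision. The work is theoretical, and we report no experiment or simulation.

We consider bosons in the lowest band of $M$ sites of a cubic lattice with unit spacing. Each run prepares the same state independently. We assume only that the total atom number never exceeds $2N$ and that

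$$\langle n_x^2\rangle\le\nu\,\langle n_x\rangle\quad\text{on every site}.\tag{1}$$

Equation (1) holds if no site contains more than $\nu$ atoms. It also holds for Poisson statistics with peak filling $\nu-1$.

The measurement is modeled as a ballistic expansion, the regime benchmarked in Ref. [2], followed by the independent detection of each atom with probability $\eta$. Momenta are folded into the first Brillouin zone. All these parameters enter the cost through

$$\kappa=\frac MN\Big(4\nu+\frac1\eta\Big),\tag{2}$$

which stays constant as the system grows at fixed filling.

Just before release, each site receives a known phase $\theta_x$. The phases are independent, uniformly distributed, and drawn anew for every shot. From the detected momenta $k_1,k_2,\dots$ we form the Hermitian matrix

$$X_{xy}=\frac1{\eta N}\sum_j e^{ik_j\cdot(x-y)-i(\theta_x-\theta_y)}\quad(x\neq y),\qquad X_{xx}=0.\tag{3}$$

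This is a matter-wave form of coded diffraction [13], read out as a classical shadow [14]. The mean of $X$ is the off-diagonal part $A$ of $\Gamma$. The eigenvalues of $A$ differ from those of $\Gamma$ by at most $\nu/N$.

Diagonalizing the average of $R$ shots $X_1,\dots,X_R$ would give a largest eigenvalue biased upwards by noise. We use instead

$$U_p=\frac1{(R)_p}\sum_{r_1,\dots,r_p\ \mathrm{distinct}}\mathrm{Tr}\,(X_{r_1}\cdots X_{r_p}),\tag{4}$$

where $(R)_p=R(R-1)\cdots(R-p+1)$. This is an unbiased estimate of $\mathrm{Tr}A^p$. Obtaining moments from random measurements is an established idea [15], and estimators of the form (4) have been used for covariance matrices [16] and quantum states [17]. The new ingredients are a bound on the covariance of $X$ that holds for all the many-body states above, and a bound on the variance of $U_p$ that remains useful at large $p$ and has no factor growing with $M$.

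**Theorem 1 (condensed fraction).** *There is a numerical constant $C$ with the following property. Let $16\nu/N\le\varepsilon\le1/2$. For every state as above,*

$$R\ge C\kappa/\varepsilon^2\tag{5}$$

*shots give an estimate $\hat f_c$ such that $|\hat f_c-f_c|\le\varepsilon$ with probability at least $9/10$.*

The estimate is $|U_p|^{1/p}$, with $p$ chosen from a first, coarse measurement. Taking the median of $O(\ln(1/\alpha))$ repetitions lowers the failure probability to $\alpha$. Linear combinations of the $U_p$ also count the eigenvalues above a threshold, which resolves fragmentation.

**Theorem 2 (all occupations).** *Under the same hypotheses, $R\ge C\kappa\,\varepsilon^{-2}\ln^3(e/\varepsilon)$ shots give estimates with $\max_i|\hat f_i-f_i|\le\varepsilon$, with probability at least $9/10$.*

We now turn to the limits of any such measurement. Consider a run that produces a vortex condensate with probability $q$ and the opposite vortex otherwise. The condensed fraction is $\max(q,1-q)$, yet ordinary images carry no information about $q$.

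**Theorem 3 (limits).** *On a cube of even side, there are states satisfying Eq. (1) with $\nu=1+N/M$ for which the following hold.*

*(a) Two of them have $f_c=1$ and $f_c=1/2$, but identical full counting statistics in position space and in momentum space.*

*(b) For $\varepsilon\le1/6$, any measurement that finds $f_c$ to within $\varepsilon$ with probability $9/10$ on all of them needs at least $1/(30\varepsilon^2)$ runs. This includes joint measurements on all the runs.*

At fixed filling and efficiency, the worst-case cost of measuring $f_c$ is therefore $\Theta(1/\varepsilon^2)$.

The protocol relaxes several experimental requirements. An unknown phase that is the same in every shot conjugates $\Gamma$ by a diagonal unitary, so it leaves every $f_i$ unchanged. In the standard description of a finite time of flight [18], the near-field correction is such a phase. Within that description, the far-field condition $t_{\rm TOF}\gg mL^2/2\hbar$ of Ref. [2], for a cloud of size $L$, is no longer needed. The efficiency requires no separate calibration, since Eq. (3) involves only the mean count $\eta N$.

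The mask need not resolve single sites either. With cubic pixels of $w^3$ sites, the protocol measures a quantity $f^{(w)}$ that obeys

$$f_c\,\|\Pi\phi\|^2\le f^{(w)}\le f_c+(w^3-1)f_2.\tag{6}$$

Here $\phi$ is the normalized condensate orbital and $\Pi$ projects on functions that are constant on each pixel. A coarse mask is thus sufficient for a single condensate that varies slowly across a pixel.

We have not optimized $C$, and the proof gives a large value. The lowest moment has a simple explicit bound,

$$\mathrm{Var}\,U_2\le\frac{16+12\kappa/M}{R}+\frac{18\kappa^2}{R(R-1)},\tag{7}$$

and its mean is within $\nu/N$ of the purity $\mathrm{Tr}\,\Gamma^2$. Take $M=50^3$, $N=4\times10^4$ and $\eta=0.25$ as in Ref. [2], with ideal resolution and an assumed $\nu=2.5$. Then $\kappa\simeq44$, and $10^4$ shots guarantee a standard deviation below $0.045$ on the purity. For a gas already known to contain one smooth condensate, counting the peak remains simpler.

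In conclusion, a random phase imprint turns single-atom-resolved time-of-flight detection into a measurement of the Penrose-Onsager spectrum, with an error bound that needs no model of the gas. The main technical demand is a three-dimensional mask whose changes from shot to shot are known. We have not shown that the dependence on $\eta$ in Eq. (5), or the logarithms in Theorem 2, are necessary.

## Supplemental material

We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_p$ for the Schatten norms, and $\delta=\nu/N$. Equation (1) implies $\nu\ge1$ and $\langle n_x\rangle\le\nu$. Hence $\Gamma_{xx}\le\delta$, $\delta\ge1/M$ and $\kappa\ge4$. The matrix $A=\Gamma-\mathrm{diag}\,\Gamma$ has eigenvalues $a_1\ge a_2\ge\dots$ and satisfies

$$\mathrm{Tr}A=0,\qquad\|A\|_1\le2,\qquad\|A\|_2\le1,\qquad A\le\Gamma\le A+\delta .$$

In particular, $|a_i-f_i|\le\delta$. The norm $\lambda=\|A\|$ obeys $|\lambda-f_c|\le\delta$.

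### Statistics of a single shot

**Lemma 1.** *We have $\mathbb EX=A$. The numbers $\sigma_i=4a_i+3\kappa/M$ are nonnegative and sum to $3\kappa$. For every matrix $B$, written in the eigenbasis of $A$,*

$$\mathbb E\,|\mathrm{Tr}\,B(X-A)|^2\le\sum_{i,j}\sqrt{\sigma_i\sigma_j}\,|B_{ij}|^2.\tag{S1}$$

*Proof.* The Hermitian and anti-Hermitian parts of $B$ contribute additively to both sides, so we take $B$ Hermitian. In the site basis, write $B=B_o+D$ with $D$ diagonal and $B_o$ off-diagonal. Set

$$\zeta_x=e^{-i\theta_x},\qquad u_k(x)=\zeta_xe^{ik\cdot x},\qquad h(k)=\langle u_k|B_o|u_k\rangle .$$

Then $Y=\mathrm{Tr}\,BX=(\eta N)^{-1}\sum_jh(k_j)$.

Let $\int$ denote the average over the Brillouin zone. Define $Q=\int h(k)\,|u_k\rangle\langle u_k|$, and write $\hat Q=\sum Q_{xy}b_x^\dagger b_y$. The counting formulas for a detector of efficiency $\eta$ give

$$\mathbb EY=\frac{\mathbb E_\theta\langle\hat Q\rangle}{N},\qquad
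\mathbb EY^2=\frac{\mathbb E_\theta\langle:\!\hat Q^2\!:\rangle}{N^2}+\frac1{\eta N}\,\mathbb E_\theta\!\int h^2\,\langle u_k|\Gamma|u_k\rangle.\tag{S2}$$

Integrating over $k$ gives $Q=B_o+Q'$, where $Q'_{xx}=0$ and

$$Q'_{xy}=\sum_{\substack{x'-y'=x-y\\ x'\ne x}}(B_o)_{x'y'}\;\zeta_x\zeta_{y'}\bar\zeta_y\bar\zeta_{x'}\qquad(x\ne y).$$

In each term, $\{x,y'\}$ is disjoint from $\{y,x'\}$, so $\mathbb E_\theta Q'=0$. This proves $\mathbb EX=A$. It also splits the first term of $\mathbb EY^2$ into a part due to $Q'$ and a part due to $B_o$. We bound these two parts and the last term of Eq. (S2) in turn.

*Mask noise.* Distinct monomials in the $\zeta$'s are orthogonal. Each monomial arises from at most four quadruples $(x,y,x',y')$. We also have $\langle:\!\hat Q'^2\!:\rangle\le\langle\hat Q'^2\rangle$ and $(b_x^\dagger b_y)^\dagger b_x^\dagger b_y=n_y(n_x+1)$. The Cauchy-Schwarz inequality then gives

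$$\mathbb E_\theta\langle:\!\hat Q'^2\!:\rangle\le4\sum_{x',y'}|(B_o)_{x'y'}|^2\sum_{x-y=x'-y'}\langle n_y(n_x+1)\rangle\le4(\nu+1)N\,\|B_o\|_2^2 .$$

The last step uses $2n_xn_y\le n_x^2+n_y^2$ and Eq. (1). The contribution to $\mathbb EY^2$ is at most $8\delta\|B_o\|_2^2$.

*Counting noise.* At fixed $k$, the $u_k(x)$ are independent uniform phases, and $\langle u_k|\Gamma|u_k\rangle=1+\langle u_k|A|u_k\rangle$. A product of three off-diagonal terms has a nonzero mean only if its index pairs form a directed triangle. Therefore

$$\mathbb E_\theta\,h^2\langle u_k|\Gamma|u_k\rangle=\|B_o\|_2^2+2\,\mathrm{Tr}AB_o^2\le3\|B_o\|_2^2.$$

*Fluctuations of the gas.* We first establish a general inequality by complex interpolation. Let $\rho\ge0$ act on $\mathbb C^M\otimes\mathbb C^M$, with both partial traces at most $\omega\ge0$. Then, for Hermitian $H$,

$$|\mathrm{Tr}\,\rho(H\otimes H)|\le[H]_\omega:=\|\omega^{1/4}H\omega^{1/4}\|_2^2.\tag{S3}$$

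By continuity we may take $\omega>0$. Put

$$K=\omega^{1/4}H\omega^{1/4},\qquad P_z=\omega^{-z/2}K\omega^{-(1-z)/2},\qquad F(z)=\mathrm{Tr}\,\rho(P_z\otimes P_{1-z}).$$

On the line $\mathrm{Re}\,z=0$, Cauchy-Schwarz and the bounds on the partial traces give

$$|F(z)|\le\|P_z\omega^{1/2}\|_2\,\|\omega^{1/2}P_{1-z}\|_2=\|K\|_2^2 .$$

The same bound holds on $\mathrm{Re}\,z=1$, with the two factors exchanged. Since $P_{1/2}=H$, the three-lines theorem proves Eq. (S3).

Now $\langle:\!\hat B_o^2\!:\rangle=\mathrm{Tr}\,\rho(B_o\otimes B_o)$, where $\rho$ is the two-body density matrix. Its partial traces have entries $\langle b_y^\dagger\hat Nb_x\rangle$. They are therefore at most $2N\gamma\le2N^2\omega$, with $\omega=A+\delta$. Because $\omega_{xx}=\delta$, we have $[D]_\omega\le\mathrm{Tr}\,\omega D^2=\delta\|D\|_2^2$. Hence

$$\langle:\!\hat B_o^2\!:\rangle/N^2\le2[B_o]_\omega\le4[B]_\omega+4\delta\|D\|_2^2.$$

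Adding the three contributions, we obtain

$$\mathbb EY^2\le\sum_{i,j}\Big(4\sqrt{(a_i+\delta)(a_j+\delta)}+8\delta+\frac3{\eta N}\Big)|B_{ij}|^2.$$

We have $\sigma_i=4(a_i+\delta)+8\delta+3/(\eta N)\ge0$, so Cauchy-Schwarz bounds the bracket by $\sqrt{\sigma_i\sigma_j}$. Finally, $\mathrm{Tr}A=0$ gives $\sum_i\sigma_i=3\kappa$. ∎

### Variance of the spectral estimators

For a real polynomial $G(z)=\sum_{p=1}^nG_pz^p$ with $n\le R$, set $U[G]=\sum_pG_pU_p$. Its mean is $\mathrm{Tr}\,G(A)$.

For an index sequence $\mathbf i=(i_1,\dots,i_j)$, let $m(\mathbf i)=\prod_vm_v!$, where $m_v$ counts the occurrences of $v$. Let

$$c(\mathbf i)=\tfrac1j\,G'[a_{i_1},\dots,a_{i_j}],$$

where the brackets denote the divided difference.

**Lemma 2.** *We have*

$$\mathrm{Var}\,U[G]\le\sum_{j=1}^n\frac{j}{(R)_j}\sum_{i_1,\dots,i_j}c(\mathbf i)^2\,m(\mathbf i)\prod_{l=1}^j\sigma_{i_l}.\tag{S4}$$

*Moreover, for any nonnegative numbers $\tau_i$,*

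$$\sum_{i_1,\dots,i_j}m(\mathbf i)\prod_{l=1}^j\tau_{i_l}\le\prod_{l=0}^{j-1}\Big(\sum_i\tau_i+l\,\tau_{\max}\Big).\tag{S5}$$

*Proof.* We use Hoeffding's decomposition [19]. Put $\Delta^r=X_r-A$ and expand in the eigenbasis of $A$:

$$U[G]-\mathrm{Tr}\,G(A)=\sum_{j=1}^n\frac1{(R)_j}\sum_{r_1,\dots,r_j\ \mathrm{distinct}}\ \sum_{\mathbf i}c(\mathbf i)\,\Delta^{r_1}_{i_1i_2}\Delta^{r_2}_{i_2i_3}\cdots\Delta^{r_j}_{i_ji_1}.\tag{S6}$$

To check the coefficient, take $G=z^p$. Collecting the powers of $A$ between the $\Delta$'s, and averaging over cyclic shifts, gives

$$c(\mathbf i)=\frac1j\sum_{l=1}^j\ \sum_{n_1+\dots+n_j=p-j}(n_l+1)\,a_{i_1}^{n_1}\cdots a_{i_j}^{n_j}.\tag{S7}$$

Since $\sum_l(n_l+1)=p$, this is $p/j$ times the divided difference of $z^{p-1}$, as required.

Terms of Eq. (S6) with different sets $\{r_1,\dots,r_j\}$ are uncorrelated. Fix one set, and regard each index pair as a directed edge. The sum over the orderings of the set is

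$$\sum_{\mathbf e}W(\mathbf e)\,c(\mathbf e)\,\Delta^{r_1}_{e_1}\cdots\Delta^{r_j}_{e_j}.$$

Here $W(\mathbf e)$ counts the permutations of the edges $e_1,\dots,e_j$ that form a closed walk. The coefficient $c$ is a symmetric function of their starting vertices.

By Eq. (S1), the covariance matrix of the entries of $\Delta$ is bounded by the diagonal matrix with entries $\sqrt{\sigma_i\sigma_{i'}}$. Such inequalities are preserved by tensor products. The second moment of the sum above is therefore at most

$$\sum_{\mathbf e}W^2c^2\prod\sigma=j!\sum_{\text{closed walks }\mathbf i}W\,c^2\prod_l\sigma_{i_l}.$$

A closed ordering is determined by its first edge and by the order in which the outgoing edges of each vertex are used. Thus $W\le j\,m(\mathbf i)$. Multiplying by $\binom Rj/(R)_j^2$ proves Eq. (S4).

For Eq. (S5), note that appending an index $v$ to a sequence of length $l$ multiplies $m$ by $1+m_v$. The sum of $(1+m_v)\tau_v$ over $v$ is at most $\sum_i\tau_i+l\tau_{\max}$. Induction on $l$ finishes the proof. ∎

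For $p=2$, Eq. (S6) gives directly

$$\mathrm{Var}\,U_2\le\frac4R\sum_i\sigma_ia_i^2+\frac{2(3\kappa)^2}{R(R-1)},$$

which implies Eq. (7). The bias on the purity is $\sum_x\Gamma_{xx}^2\le\delta$.

### Moments of high order

Write $\ell(\Lambda)=\ln(e/\Lambda)$. The function $\Lambda\ell(\Lambda)$ increases on $(0,1]$ and is at most $1$.

**Lemma 3.** *Let $p$ be even. Suppose that $\max(\|A\|_p,1/M)\le\Lambda\le1$ and $p\ge\ell=\ell(\Lambda)$. If*

$$\beta:=\frac{750\,\kappa\,p^2}{R\,\Lambda^2\ell^2}\le\frac12,$$

*then $\mathrm{Var}\,U_p\le4\beta\Lambda^{2p}$.*

*Proof.* In the term of order $j$, set $\mu=\Lambda(1+j/p)$ and $q_i=|a_i|/\mu<1$.

In Eq. (S7), use $(n_l+1)q^{n_l}\le1/(1-q)$. The exponent $n_l$ is fixed by the other exponents, which we then sum freely. This gives

$$|c(\mathbf i)|\le\mu^p\prod_l\frac1{\mu-|a_{i_l}|},\qquad\mu^{2p}\le e^{2j}\Lambda^{2p}.$$

We can therefore apply Eq. (S5) with $\tau_i=\sigma_i/(\mu-|a_i|)^2$. Put $Z=\kappa p^2/(\Lambda\ell)^2$. Note that $\sigma_{\max}\le4\Lambda+3\kappa/M\le4\kappa\Lambda$ and that $\mu-|a_i|\ge j\Lambda/p$. We now bound the two quantities in Eq. (S5), splitting the spectrum in two for $\sum_i\tau_i$.

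*Eigenvalues with $(|a_i|/\Lambda)^p>\Lambda^{1/2}$.* There are at most $\Lambda^{-1/2}$ of these, because $\|A\|_p\le\Lambda$. They contribute at most $4\Lambda^{1/2}\ell^2Z\le16Z$ to $\sum_i\tau_i$.

*Remaining eigenvalues.* These satisfy $|a_i|\le\Lambda e^{-u}$ with $u=(\ell-1)/2p\le1/2$. Since $1-e^{-u}\ge2u/3$, we have $\mu-|a_i|\ge\Lambda\ell/3p$. They contribute at most $27Z$.

*Largest term.* We have $j\tau_{\max}\le4\kappa p^2/\Lambda=4\Lambda\ell^2Z\le6Z$.

Each factor in Eq. (S5) is thus at most $49Z$. The hypothesis on $\beta$ implies $R\ge2p$, so $(R)_j\ge(R/2)^j$. As $98e^2<750$, Eq. (S4) gives

$$\mathrm{Var}\,U_p\le\Lambda^{2p}\sum_{j\ge1}j\beta^j\le4\beta\Lambda^{2p}.\qquad∎$$

### Extracting the condensed fraction

We now prove Theorem 1. Put $\varepsilon_0=\varepsilon/8$, so that $\varepsilon_0\ge2\delta\ge2/M$. We use half of the shots in each of two stages. For even $p$, the bound $\|A\|_1\le2$ gives

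$$\lambda^p\le\mathrm{Tr}A^p\le2\lambda^{p-1}.\tag{S8}$$

*Coarse stage.* For each level $t=2^{-s}\ge\varepsilon_0$, with $s=0,1,\dots$, take $p=2s+6$. Then $\ell(t)\le p\le6\ell(t)$. Accept the level if $U_p\ge t^p/2$.

If $\lambda\le t/2$, Eq. (S8) gives $\mathrm{Tr}A^p\le t^p/16$. Lemma 3 with $\Lambda=t$ and Chebyshev's inequality show that the level is accepted with probability $O(\kappa/Rt^2)$.

If $t\le\lambda<2t$, apply Lemma 3 with $\Lambda=\|A\|_p\ge t$. The level is then rejected with probability $O(\kappa/Rt^2)$.

These probabilities form a geometric series with sum $O(\kappa/R\varepsilon_0^2)$. Outside this exceptional event there are two cases.

- No level is accepted. Then $\lambda<2\varepsilon_0$, and the output $\hat f_c=0$ is within $\varepsilon$ of $f_c$.
- Some level is accepted. Then the largest accepted level $t$ satisfies $t/2<\lambda<2t$.

*Fine stage.* In the second case, take $p=2\lceil t\ell(t)/\varepsilon_0\rceil$, so that

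$$2t\ell(t)/\varepsilon_0\le p\le4t\ell(t)/\varepsilon_0 .$$

Let $\Lambda=\|A\|_p$. Since $\ln(2/\lambda)\le2\ell(t)$, Eq. (S8) gives

$$\lambda\le\Lambda\le\lambda e^{\varepsilon_0/t}\le\lambda+4\varepsilon_0\le6t.$$

Because $\Lambda>t/2$, we have $\Lambda\ge1/M$, $\ell(\Lambda)\le2\ell(t)\le p$ and $\Lambda\ell(\Lambda)\ge t\ell(t)/2$. Lemma 3 therefore applies with $\beta=O(\kappa/R\varepsilon_0^2)$.

Except with probability $16\beta$, we then have $\frac12\le U_p/\Lambda^p\le\frac32$. The estimate $\hat f_c=|U_p|^{1/p}$ is in that case within $\Lambda/p\le3\varepsilon_0$ of $\Lambda$. Hence

$$|\hat f_c-f_c|\le3\varepsilon_0+4\varepsilon_0+\delta\le\varepsilon .$$

A sufficiently large $C$ in Eq. (5) makes the total failure probability at most $1/10$. ∎

Evaluating Eq. (4) directly takes up to $R^p$ traces. A faster estimator splits the shots into $p$ equal groups and takes the real part of the trace of the product of the group averages. Expand it as in Eq. (S6). Terms with $\Delta$'s in different sets of positions are now uncorrelated. For any $\Lambda\ge\lambda$, Eq. (S1) bounds the variance by

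$$\sum_{j=1}^p\binom pj\Big(\frac{3\kappa p}{R}\Big)^j\Lambda^{2(p-j)}\le\Lambda^{2p}\big(e^{3\kappa p^2/R\Lambda^2}-1\big).$$

This can replace Lemma 3 in both stages. It needs only $p$ matrix products, and costs a factor $\ln^2(e/\varepsilon)$ more shots.

### Extracting all occupations

We use the following approximation result [20, Lemma 25]. For $d>0$ and $0<\xi<1/2$, there is a real polynomial $P$ of degree $n=O(d^{-1}\ln(1/\xi))$ such that $|P|\le1$ on $[-2,2]$, and $|P(z)-\mathrm{sign}\,z|\le\xi$ for $d\le|z|\le2$.

Keep $\varepsilon_0=\varepsilon/8$ and take $d=\varepsilon_0/2$. Let $\xi$ be a sufficiently small constant times $\varepsilon_0^4$, so that $n^2\xi\le1/200$ and $\xi\le\varepsilon_0/200$. For each threshold $t\in\{2\varepsilon_0,3\varepsilon_0,\dots\}$ with $t\le1$, set

$$S(z)=\tfrac12\big[1+P\big(\tfrac{z-t}2\big)\big],\qquad G=S-S(0).$$

On $[-1,t-\varepsilon_0]$ we have $0\le S\le\xi$. Markov's inequality for polynomials then gives $|G(z)|\le|z|/100$ on this interval. At most $2/\varepsilon_0$ eigenvalues lie above it. For these, $-\xi\le G\le1$, and $G\ge1-2\xi$ beyond $t+\varepsilon_0$. Therefore

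$$\#\{a_i\ge t+\varepsilon_0\}-\tfrac1{25}\le\mathrm{Tr}\,G(A)\le\#\{a_i>t-\varepsilon_0\}+\tfrac1{25}.\tag{S9}$$

Next we bound the variance. Since $|S|\le1$ on $[-3,3]$, Bernstein's growth bound gives $|S(3\cos\vartheta)|\le e^{n|\mathrm{Im}\,\vartheta|}$. In particular, $|S|\le e^{nr}$ within a distance $r\le1$ of $[-1,1]$. Cauchy's estimate with $r=j/n$ yields $|G^{(j)}|\le(en)^j$ on $[-1,1]$, and so $|c(\mathbf i)|\le(en)^j/j!$.

With $\tau=\sigma$, the right side of Eq. (S5) is at most $j!\,(3\kappa)^j$. For $R\ge2n$, Eq. (S4) thus gives

$$\mathrm{Var}\,U[G]\le ve^v,\qquad v=6e^2\kappa n^2/R.$$

A batch of $O(\kappa n^2)$ shots therefore estimates $\mathrm{Tr}\,G(A)$ to within $1/4$ with probability $9/10$. The median over $O(\ln(e/\varepsilon))$ batches achieves this for all thresholds simultaneously, with probability $9/10$.

By Eq. (S9), the nearest integer $\hat n_t$ to this median lies between the two eigenvalue counts. Let $\hat f_i$ be the largest $t$ with $\hat n_t\ge i$, or $0$ if there is none. Then $|\hat f_i-a_i|\le3\varepsilon_0$, and hence $|\hat f_i-f_i|\le\varepsilon$. This proves Theorem 2. ∎

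### Lower bounds

Place the origin at the center of the cube. Let $\varphi(x)$ be the azimuthal angle about a coordinate axis, which passes between the sites. The orbitals

$$\phi_\pm(x)=M^{-1/2}e^{\pm i\varphi(x)}$$

are orthogonal, by the fourfold rotation symmetry. Let $\varrho_q$ put all $N$ atoms in $\phi_+$ with probability $q$, and all in $\phi_-$ otherwise. Then $f_c=\max(q,1-q)$. The site occupations are binomial, so Eq. (1) holds with $\nu=1+N/M$.

(a) The two orbitals have equal moduli. Since $\phi_-(x)=-\overline{\phi_+(-x)}$, so do their Fourier transforms. In either representation, the atoms are independent samples from a distribution that does not depend on the sign. The counting statistics are therefore the same for $q=1$ and $q=1/2$.

(b) The $R$ copies of $\varrho_q$ can be prepared from $R$ tosses of a coin with bias $q$. A successful measurement would distinguish $q=1/2$ from $q=1/2+3\varepsilon$. The two distributions of toss sequences must then be at total variation distance at least $4/5$. Their relative entropy is at most $36R\varepsilon^2$. Pinsker's inequality gives $(4/5)^2\le18R\varepsilon^2$, which proves Theorem 3. ∎

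### Imperfections of the mask and detector

*Unknown efficiency.* The detected atom number has relative variance at most $1+1/(\eta N)\le2\kappa$. An additional $O(\kappa/\varepsilon^2)$ shots therefore give, with high probability, an overestimate of $\eta N$ with relative error $O(\varepsilon)$. Using it in Eq. (3) multiplies $X$ by a constant $\alpha\in[1-O(\varepsilon),1]$.

The estimates after Lemma 1 use only Eq. (S1) and the bounds

$$\|A\|_1\le2,\qquad\|A\|_2\le1,\qquad\sum_i\sigma_i\le3\kappa,\qquad0\le\sigma_i\le4|a_i|+3\kappa/M.$$

All of these survive the replacement $A\to\alpha A$, $\sigma\to\alpha^2\sigma$. The eigenvalues change by $O(\varepsilon)$.

*Finite resolution.* Suppose that each momentum suffers an independent error with known characteristic function $\chi$. Divide $X_{xy}$ by $\chi(x-y)$. The mean and the pair term in Eq. (S2) are then unchanged.

In the counting term, $\Gamma$ is replaced by its average over momentum shifts, which is again a density matrix. The norm $\|B_o\|_2$ grows by at most a factor $1/\min|\chi(x-y)|$. The theorems therefore hold with $\eta$ replaced by $\eta\min_{x,y}|\chi(x-y)|^2$. As in Ref. [2], the detector must resolve momenta of order $1/L$.

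*Coarse masks.* Tile the lattice with pixels of $w^3$ sites. Write the one-particle space as a tensor product of the pixel label and the position inside the pixel. Folding $k$ modulo $2\pi/w$ traces out the second factor. The protocol becomes the original one, applied to the partial trace $\Gamma'$ of $\Gamma$.

In Lemma 1, $b_x^\dagger b_y$ is replaced by its sum over internal positions. This sum is the raising operator $J_+$ of a spin at most $(n_x+n_y)/2$, with $J_z=(n_x-n_y)/2$. Hence $J_-J_+\le n_y(n_x+1)$, and the proof goes through.

Equation (1) holds for pixels with $\nu$ replaced by $w^3\nu$, so $\kappa$ does not increase. For $\varepsilon\ge16w^3\nu/N$, Theorem 1 thus measures $f^{(w)}=\|\Gamma'\|$.

Keeping only the uniform internal state in the partial trace, and using $\Gamma\ge f_c|\phi\rangle\langle\phi|$, gives the lower bound in Eq. (6). For the upper bound, $f^{(w)}$ is the trace of $\Gamma$ against a projector of rank $w^3$. It is therefore at most $f_1+\dots+f_{w^3}$.
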